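\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Wide Gaussian networks: a short proof]{A Short Proof that Wide Gaussian Networks are Very Close to Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
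\keywords{Neural networks, Wasserstein distance, Stein kernel}

\begin{document}
\maketitle

\begin{abstract}
Trevisan proved that a deep neural network with Gaussian weights and Lipschitz activations, evaluated at finitely many inputs, approaches its Gaussian limit at a rate inverse to the width, in the Wasserstein distance of every order. We give a short proof of this theorem, including its central limit theorem for empirical kernels. The posterior mean of the random covariance of a layer is a Stein kernel for that layer, and we estimate it by exchanging the covariance with an independent copy. The proof needs no non-degeneracy assumption, and it replaces an exponential dependence on the output width by a linear one, which is sharp.
\end{abstract}

\section{Introduction}

A neural network with randomly drawn parameters is both the starting point of training and the prior of Bayesian deep learning. When its hidden layers are wide, it is close to a Gaussian process. This paper gives a simple explanation of how close it is.

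\subsection{Random neural networks}
The Gaussian limit was found by Neal \cite{Nea96} for one hidden layer and was extended to deep networks in \cite{Lee18,Mat18}. With Gaussian weights, each layer is exactly Gaussian given the previous one. Its conditional covariance $A$ is an average over the $n$ neurons of the previous layer, and fluctuates by about $n^{-1/2}$ around a deterministic matrix $K$. A direct coupling therefore gives the rate $n^{-1/2}$. The true rate is $n^{-1}$, because the fluctuation is nearly centered. The difficulty is to exploit this cancellation in a transport distance.

\subsection{Our contribution}
We reprove the main theorem of \cite{Tre23}, in both its simplified form (Theorem 1.1 there) and its general form (Theorem 4.2 there). We use no result of that paper and no quantitative central limit theorem. Besides elementary facts, the inputs are three textbook statements, recalled in Section \ref{sec:facts}.

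\subsection{Related literature}
Transport bounds for shallow networks were obtained in \cite{EMS21,Klu22}. Basteri and Trevisan \cite{BT24} proved the rate $n^{-1/2}$ for deep networks. Favaro, Hanin, Marinucci, Nourdin and Peccati \cite{FHMNP25} reached $n^{-1}$ for one input and one output. Trevisan \cite{Tre23} then treated any finite number of inputs and outputs, in the Wasserstein distance $\W_p$ of any order, assuming that the limiting covariances are invertible.

The closest later work is by Celli and Peccati \cite{CP25}. They bound the distance of a conditionally Gaussian vector from a Gaussian one by a multiple of $|\EE A-K|+\|A-K\|_{L^8}^2$, in $\W_2$ and in total variation. Our Proposition \ref{prop:mixture} has the same form. Their proof goes through relative entropy, and the application to networks uses Hanin's cumulant estimates \cite{Han24}. It also covers derivatives of the network, which we do not consider. Higher order expansions in total variation are given in \cite{Cel26,NO26}, and the rate $n^{-1/2}$ is extended to tensor programs in \cite{AMT26}. To our knowledge, \cite{Tre23} contains the only previous proof of the rate $n^{-1}$ for all orders $p$.

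\subsection{A simplified statement of the main result}
Take a fully connected network whose hidden and output layers have widths $n_1,\dots,n_L$. Given a set $\X$ of $k$ inputs, let $f^{(\ell)}[\X]\in\R^{n_\ell\times k}$ collect the values of layer $\ell$ before activation. Let $G^{(\ell)}_{n_\ell}[\X]$ consist of $n_\ell$ independent centered Gaussian rows whose covariance is the infinite-width covariance $K_\ell$, defined in Section \ref{sec:nn}. Throughout, we write
\[
 \eps_\ell:=\sum_{i=1}^{\ell}\frac1{n_i},\qquad \eps_0:=0.
\]

\begin{theorem}\label{thm:intro}
Suppose that the activation is Lipschitz and that the parameters are independent centered Gaussians. Let each bias have variance $1$, and each weight have variance inverse to the size of the preceding layer. Then for $p\ge1$ and $1\le\ell\le L$,
\[
 \W_p\big(f^{(\ell)}[\X],G^{(\ell)}_{n_\ell}[\X]\big)
 \le\cost\min\big\{n_\ell\,\eps_{\ell-1},\ \sqrt{n_\ell\,\eps_{\ell-1}}\big\},
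\]
with $\cost<\infty$ independent of $n_1,\dots,n_L$.
\end{theorem}

The first bound implies part (a) of \cite[Theorem 1.1]{Tre23}. That statement assumes that every $K_\ell$ is invertible and has an additional factor\footnote{Here $\gamma_p=(\sqrt p-\sqrt{p-1})^{-1/p}\ge1$. The minus sign in the exponent is missing in \cite[(1.1)]{Tre23}, but this is the value used in the proofs there.} $\gamma_p^{kn_\ell}$. The second bound implies part (b), since $\sqrt{\eps_{\ell-1}}\le\sum_{i<\ell}n_i^{-1/2}$. General architectures and empirical kernels are covered by Theorem \ref{thm:main}.

\subsection{Comments on the proof technique}
In \cite{Tre23}, the random covariance is first approximated by a Gaussian matrix. This takes two $\delta$-methods and a version of Bonis's central limit theorem \cite{Bon20} that is stable under perturbation of a possibly singular covariance. The resulting mixture is then reduced to two-point mixtures of $\chi$ laws, which are handled by a transport inequality based on Riesz transforms. The following two steps replace this route.

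First, a layer $X$ with conditional covariance $A$ has a Stein kernel given by the posterior mean $\EE[A\mid X]$. When $A$ is concentrated, $X$ carries little information about it, so the posterior mean fluctuates much less than $A$ does. Exchanging $A$ with an independent copy shows that the fluctuation is of second order, whatever the law of $A$. Thus we only need $|\EE A-K|$ and $\|A-K\|_{L^{2p}}^2$ to be $O(n^{-1})$.

Second, we drive a layer and its limit by the same Gaussian vectors. An empirical average over the layer then splits into an i.i.d.\ average with a \emph{fixed} law, a linear function of $A-K$, and an error $O(n^{-1})$. This one identity gives the two moment bounds and the central limit theorem for kernels.

Several ingredients are borrowed. The bound on $\W_p$ by a Stein kernel, and the interpolation that proves it, are due to Ledoux, Nourdin and Peccati \cite{LNP15}. Conditional covariances are used in Stein's method in \cite{FHMNP25}. The coupling is that of \cite{BT24}, and the recursion for the limiting fluctuations is that of \cite{Tre23}. Symmetrization with an independent copy is classical, but we have not seen it applied to this problem.

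\subsection{Remarks and open questions}
\begin{enumerate}
\item It is asked in \cite{Tre23} whether non-degeneracy is necessary for the rate $n^{-1}$. By Lemma \ref{lem:range}, it is not.
\item For $p\ge2$, both terms of the minimum in Theorem \ref{thm:intro} are attained in the general architecture (Remark \ref{rem:sharp}).
\item Our constants depend on the depth and on the smallest nonzero eigenvalues of the matrices $K_\ell$. We do not track this dependence, and it would be useful to know its true size.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes the setting. Section \ref{sec:technical} proves four estimates, which Section \ref{sec:main} assembles into the main theorem. Section \ref{sec:bayes} records the consequence for Bayesian posteriors.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Random variables and Wasserstein distance}\label{sec:facts}
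We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|X\|_p:=(\EE|X|^p)^{1/p}$. A centered Gaussian vector with covariance $V$ is denoted by $\cN_V$. The letters $\xi,\xi',\xi_1,\xi_2,\dots$ denote standard Gaussian vectors, independent of each other and of any random matrix $A$ under consideration. Constants $\cost$ may change from line to line. They never depend on the widths, on the number $n$ of summands, or on the law of $A$.

The distance $\W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings of the two laws. It increases with $p$, so \emph{we assume $p\ge2$ in all proofs}. If $X,Y$ are independent and so are $X',Y'$, then a product coupling gives
\begin{equation}\label{eq:sum}
 \W_p(X+Y,X'+Y')\le\W_p(X,X')+\W_p(Y,Y').
\end{equation}
We use the following three standard results.

\smallskip
\emph{Marcinkiewicz--Zygmund inequality} \cite[Section 10.3]{CT97}. For i.i.d.\ random vectors $U_i$, with $\cost$ depending only on $p$ and the dimension,
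\begin{equation}\label{eq:mz}
 \Big\|\sum_{i=1}^n(U_i-\EE U_i)\Big\|_p\le\cost\sqrt n\,\|U_1\|_p.
\end{equation}

\emph{Distance is at most length} \cite[Theorem 8.3.1]{AGS08}. Let $(X_t)_{0\le t\le b}$ be a continuous curve in $L^p(\Omega;\R^d)$. Let $v_t(x)$ be a Borel vector field with $\frac d{dt}\EE\phi(X_t)=\EE\langle v_t(X_t),\nabla\phi(X_t)\rangle$ for $0<t<b$ and all $\phi\in C_c^\infty(\R^d)$. Then
\begin{equation}\label{eq:length}
 \W_p(X_0,X_b)\le\int_0^b\|v_t(X_t)\|_p\,dt.
\end{equation}

\emph{Gaussian covariance identity} \cite[Section 2.9]{NP12}. If $u,v:\R^k\to\R$ are locally Lipschitz and their gradients grow at most polynomially, then
\begin{equation}\label{eq:cov}
 \Cov(u(\xi),v(\xi))=\int_0^1\EE\big\langle\nabla u(s\xi+\sqrt{1-s^2}\,\xi'),\nabla v(\xi)\big\rangle\,ds.
\end{equation}

\subsection{Square roots and Gaussian means}
Let $K$ be a positive definite $k\times k$ matrix, with smallest eigenvalue $\lambda$, and let $A$ be positive semidefinite. We recall from \cite{vHA80} that
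\begin{equation}\label{eq:sqrt}
 |\sqrt A-\sqrt K|\le\lambda^{-1/2}|A-K|.
\end{equation}
Indeed, if $Au=\alpha u$ and $Kv=\kappa v$, then $\langle u,(A-K)v\rangle=(\sqrt\alpha+\sqrt\kappa)\langle u,(\sqrt A-\sqrt K)v\rangle$. Now sum the squares over orthonormal eigenbases of $A$ and $K$.

We call a map $\Psi$ between Euclidean spaces \emph{admissible} if
\[
 |\Psi(z)-\Psi(z')|\le\cost(1+|z|+|z'|)\,|z-z'|\quad\text{for all }z,z'.
\]
For example, $h\otimes h$ is admissible when $h$ is Lipschitz. For such a $\Psi$ on $\R^k$, put $\cM_\Psi(A):=\EE\Psi(\sqrt A\,\xi)$. Writing $\cM_\Psi$ as an integral against the Gaussian density shows that it is smooth on positive definite matrices. We denote its differential by $D\cM_\Psi$. For every positive semidefinite $A$, and with $\cost=\cost(\Psi,K)$,
\begin{equation}\label{eq:taylor}
 |\cM_\Psi(A)-\cM_\Psi(K)-D\cM_\Psi(K)(A-K)|\le\cost|A-K|^2.
\end{equation}
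For $|A-K|\le\lambda/2$ this is Taylor's formula. Otherwise it follows from $|\cM_\Psi(A)|\le\cost(1+|A|)$.

\subsection{Deep neural networks}\label{sec:nn}
We use the generalized architecture of \cite{Tre23}, written neuron by neuron. Fix an input $x\in\R^{k_0}$ and Lipschitz maps $\sigma_\ell:\R^{k_{\ell-1}}\to\R^{a_\ell\times k_\ell}$ for $1\le\ell\le L$. Set $n_0:=1$ and $f_1^{(0)}:=x$. The layer $f^{(\ell)}=(f^{(\ell)}_j)_{j\le n_\ell}$ is defined by
\[
 f_j^{(\ell)}:=\frac1{\sqrt{n_{\ell-1}}}\sum_{i=1}^{n_{\ell-1}}\sigma_\ell(f_i^{(\ell-1)})^\top w^{(\ell)}_{ji}\in\R^{k_\ell},
\]
where the $w_{ji}^{(\ell)}$ are independent standard Gaussian vectors in $\R^{a_\ell}$.

This includes the network of Theorem \ref{thm:intro}, with activation $\sigma$ and inputs in $\R^{d}$. Let $x$ be the $d\times k$ matrix of inputs, and let $\sigma_1(x)$ be $x/\sqrt d$ with a row of ones appended. For $\ell\ge2$, let $\sigma_\ell(z)$ have the two rows $(\sigma(z_1),\dots,\sigma(z_k))$ and $(1,\dots,1)$. The rows of ones produce the biases.

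The map $\Phi_\ell(z):=\sigma_\ell(z)^\top\sigma_\ell(z)$, with values in symmetric matrices, is admissible. Starting from $G^{(0)}:=x$, define
\[
 K_\ell:=\EE\,\Phi_\ell(G^{(\ell-1)}),\qquad G^{(\ell)}:=\cN_{K_\ell},\qquad
 A_\ell:=\frac1{n_{\ell-1}}\sum_{i=1}^{n_{\ell-1}}\Phi_\ell(f_i^{(\ell-1)}).
\]
Let $G^{(\ell)}_{n_\ell}$ consist of $n_\ell$ independent copies of $G^{(\ell)}$. Given the earlier layers, the $f_j^{(\ell)}$ are independent centered Gaussians with covariance $A_\ell$. Using fresh vectors $\xi_j$ for each layer, we may therefore realize
\begin{equation}\label{eq:coupling}
 f^{(\ell)}=(\sqrt{A_\ell}\,\xi_j)_{j\le n_\ell},\qquad G^{(\ell)}_{n_\ell}=(\sqrt{K_\ell}\,\xi_j)_{j\le n_\ell}.
\end{equation}

\begin{lemma}\label{lem:range}
Let $H_\ell$ be the support of $G^{(\ell)}$, so that $H_0=\{x\}$ and $H_\ell$ is the range of $K_\ell$ for $\ell\ge1$. If $z\in H_{\ell-1}$, then the rows of $\sigma_\ell(z)$ lie in $H_\ell$. In particular, $f_j^{(\ell)}\in H_\ell$ for all $j$ and $\ell$.
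\end{lemma}

\begin{proof}
If $K_\ell v=0$, then $\EE|\sigma_\ell(G^{(\ell-1)})v|^2=\langle v,K_\ell v\rangle=0$. By continuity, $\sigma_\ell(z)v=0$ for all $z\in H_{\ell-1}$. The last claim follows by induction on $\ell$.
\end{proof}

Replacing $\R^{k_\ell}$ by $H_\ell$ for each $\ell\ge1$ thus gives a network of the same form, and changes no distance. We make this replacement from now on, so that \emph{every $K_\ell$ is invertible}. If $H_\ell=\{0\}$, all estimates for layer $\ell$ are trivial. Related reductions appear in \cite[Proposition 5.9]{FHMNP25} and in \cite{AMT26}.

\section{Technical results}\label{sec:technical}

\subsection{Stein kernels}
A random $d\times d$ matrix $\tau$ is a \emph{Stein kernel} for a random vector $X$ in $\R^d$ if
\[
 \EE[X\phi(X)]=\EE[\tau\nabla\phi(X)]\quad\text{for all }\phi\in C_c^\infty(\R^d).
\]
We do not require $\tau$ to be a function of $X$. The next bound is essentially in \cite[Section 3]{LNP15}. We include the proof because we need a constant that is independent of $d$.

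\begin{lemma}\label{lem:stein}
If $\tau\in L^p$ is a Stein kernel for $X\in L^p$, then $\W_p(X,\cN_{\Id})\le\cost\|\tau-\Id\|_p$, where $\cost$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector independent of $(X,\tau)$, and put $X_t:=X\cos t+Z\sin t$ for $0\le t\le\pi/2$. For $\phi\in C_c^\infty$ and $0<t<\pi/2$, the Stein identity in $X$ and Gaussian integration by parts in $Z$ give
\[
 \sin t\;\EE\langle X,\nabla\phi(X_t)\rangle
 =\sin t\cos t\;\EE\langle\tau,\nabla^2\phi(X_t)\rangle
 =\cos t\;\EE\langle\tau Z,\nabla\phi(X_t)\rangle.
\]
Hence
\[
 \frac d{dt}\EE\phi(X_t)=\EE\langle Z\cos t-X\sin t,\nabla\phi(X_t)\rangle
 =\cos t\;\EE\langle(\Id-\tau)Z,\nabla\phi(X_t)\rangle.
\]
Apply \eqref{eq:length} with $v_t(X_t)=\cos t\;\EE[(\Id-\tau)Z\mid X_t]$. By Jensen's inequality, $\W_p(X,Z)\le\|(\Id-\tau)Z\|_p$. Finally, $\|BZ\|_p\le\cost(p)|B|$ for every fixed matrix $B$.
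\end{proof}

\subsection{Conditionally Gaussian variables}
The next proposition is where the rate improves from $n^{-1/2}$ to $n^{-1}$.

\begin{proposition}\label{prop:mixture}
Let $K$ be positive definite and let $A\in L^{2p}$ be a random positive semidefinite matrix, both of size $k\times k$. Put $X:=(\sqrt A\,\xi_i)_{i\le n}$ and $Y:=(\sqrt K\,\xi_i)_{i\le n}$. Then, with $\cost=\cost(p,K)$,
\[
 \W_p(X,Y)\le\cost\big(\sqrt n\,|\EE A-K|+n\,\|A-K\|_{2p}^2\big).
\]
\end{proposition}

\begin{proof}
Applying $K^{-1/2}$ to each of the $n$ vectors, we may assume $K=\Id$. Gaussian integration by parts given $A$ shows that $\Id_n\otimes A$ is a Stein kernel for $X$. Then so is $\Id_n\otimes\EE[A\mid X]$, and Lemma \ref{lem:stein} gives
\[
 \W_p(X,Y)\le\cost\sqrt n\,\big\|\EE[A\mid X]-\Id\big\|_p.
\]
It therefore suffices to prove
\begin{equation}\label{eq:posterior}
 \big\|\EE[A\mid X]-\EE A\big\|_p\le\cost\sqrt n\,\|A-\Id\|_{2p}^2.
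\end{equation}
Let $A'$ be a copy of $A$, independent of everything else, so that $\EE[A\mid X]-\EE A=\EE[A-A'\mid X]$. Put $\delta:=\max\{|A-\Id|,|A'-\Id|\}$ and $F:=\{\delta\le1/2\}$. Outside $F$ we have $|A-A'|\le2\delta\le4\delta^2$.

On $F$, both matrices are invertible. Let $q_a$ be the density of $X$ given $A=a$, and let $\mu$ be the law of $A$. For bounded Borel $\phi$,
\[
 \EE[(A-A')1_F\,\phi(X)]=\iint_F\int(a-a')\,q_a(y)\,\phi(y)\,dy\,\mu(da)\,\mu(da').
\]
In this integral, write
\[
 q_a=q_a\,\frac{q_a-q_{a'}}{q_a+q_{a'}}+\frac{2q_aq_{a'}}{q_a+q_{a'}}.
\]
The last term and the domain $F$ are symmetric in $(a,a')$, while $a-a'$ is antisymmetric. So the last term contributes nothing, and
\begin{equation}\label{eq:swap}
 \EE[(A-A')1_F\mid X]=\EE\big[(A-A')1_F\tanh(\Lambda/2)\mid X\big],
 \qquad \Lambda:=\log\frac{q_A(X)}{q_{A'}(X)}.
\end{equation}

It remains to see that the factor $\tanh(\Lambda/2)$ is small. On $F$, the matrix $B:=\sqrt A\,(A')^{-1}\sqrt A$ has eigenvalues in $[1/3,3]$ and satisfies $|B-\Id|\le\cost\delta$. The formula for the Gaussian density gives
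\[
 \Lambda=\frac12\sum_{i=1}^n\big(\langle\xi_i,(B-\Id)\xi_i\rangle-\log\det B\big).
\]
Given $(A,A')$, this is an i.i.d.\ sum with mean $m=\frac n2(\tr(B-\Id)-\log\det B)$. Expanding the logarithm of each eigenvalue gives $0\le m\le\cost n\delta^2$. By \eqref{eq:mz}, the conditional $L^p$ norm of $\Lambda-m$ is at most $\cost\sqrt n\,\delta$. Since
\[
 |\tanh(\Lambda/2)|\le|\Lambda-m|+\min\{1,m\}\le|\Lambda-m|+\sqrt m,
\]
the conditional $L^p$ norm of $\tanh(\Lambda/2)$ is also at most $\cost\sqrt n\,\delta$ on $F$. By \eqref{eq:swap}, the bound outside $F$ and Jensen's inequality,
\[
 \|\EE[A-A'\mid X]\|_p\le\cost\sqrt n\,\|\delta^2\|_p.
\]
As $\|\delta^2\|_p\le2\|A-\Id\|_{2p}^2$, this proves \eqref{eq:posterior}.
\end{proof}

\subsection{Linearization of one layer}

\begin{lemma}\label{lem:linear}
Let $K$ and $A$ be as in Proposition \ref{prop:mixture}, and let $\Psi$ be admissible. Then
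\[
 \frac1n\sum_{i=1}^n\Psi(\sqrt A\,\xi_i)=\frac1n\sum_{i=1}^n\Psi(\sqrt K\,\xi_i)+D\cM_\Psi(K)(A-K)+R,
\]
where $\|R\|_p\le\cost\big(n^{-1}+\|A-K\|_{2p}^2\big)$ and $\cost=\cost(p,K,\Psi)$.
\end{lemma}

\begin{proof}
Put $\delta:=|A-K|$ and $U_i:=\Psi(\sqrt A\,\xi_i)-\Psi(\sqrt K\,\xi_i)$. By admissibility and \eqref{eq:sqrt}, $|U_i|\le\cost(\delta+\delta^2)(1+|\xi_i|^2)$. Given $A$, the $U_i$ are i.i.d., and by \eqref{eq:taylor} their mean is within $\cost\delta^2$ of $D\cM_\Psi(K)(A-K)$. So \eqref{eq:mz} gives
\[
 \EE[|R|^p\mid A]^{1/p}\le\cost\,n^{-1/2}(\delta+\delta^2)+\cost\,\delta^2\le\cost\,(n^{-1}+\delta^2).
\]
Take the $L^p$ norm of both sides.
\end{proof}

\subsection{A central limit theorem}
The last lemma is needed only for the Gaussian fluctuations of empirical kernels, and not for Theorem \ref{thm:intro}. It follows from \cite{Bon20}. For functions of Gaussian vectors, however, the well-known Stein kernel of \cite{Cha09,NP12} gives a direct proof.

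\begin{lemma}\label{lem:clt}
Let $\Psi$ be admissible, $V:=\Cov\Psi(\xi)$ and $X:=n^{-1/2}\sum_{i=1}^n(\Psi(\xi_i)-\EE\Psi(\xi))$. Then $\W_p(X,\cN_V)\le\cost\,n^{-1/2}$, with $\cost=\cost(p,\Psi)$.
\end{lemma}

\begin{proof}
After centering, restricting to the range of $V$ and applying $V^{-1/2}$, we may assume $\EE\Psi(\xi)=0$ and $V=\Id$. The Jacobian $D\Psi$ exists almost everywhere and has linear growth. Hence
\[
 \Gamma(z):=\Big(\int_0^1\EE\,D\Psi(sz+\sqrt{1-s^2}\,\xi')\,ds\Big)D\Psi(z)^\top
\]
satisfies $|\Gamma(z)|\le\cost(1+|z|^2)$. Applying \eqref{eq:cov} to pairs of components of $\Psi$ gives $\EE\Gamma(\xi)=\Id$. Applying it in the variable $\xi_i$ alone gives
\[
 \EE[\Psi(\xi_i)\phi(X)]=n^{-1/2}\,\EE[\Gamma(\xi_i)\nabla\phi(X)].
\]
Thus $\frac1n\sum_i\Gamma(\xi_i)$ is a Stein kernel for $X$. Conclude by Lemma \ref{lem:stein} and \eqref{eq:mz}.
\end{proof}

\section{Main result}\label{sec:main}

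Consider the network of Section \ref{sec:nn}. For an admissible map $\Psi$ on $\R^{k_\ell}$, define
\[
 T_\ell(\Psi):=\frac1{n_\ell}\sum_{i=1}^{n_\ell}\Psi(f_i^{(\ell)})-\EE\Psi(G^{(\ell)}).
\]
Note that $T_0(\Psi)=0$ and $A_\ell-K_\ell=T_{\ell-1}(\Phi_\ell)$. Define centered Gaussian variables by $Z_0(\Psi):=0$ and
\begin{equation}\label{eq:Z}
 Z_\ell(\Psi):=n_\ell^{-1/2}\,\cN_{\Cov\Psi(G^{(\ell)})}+D\cM_\Psi(K_\ell)\,Z_{\ell-1}(\Phi_\ell),
\end{equation}
where the two summands are independent.

\begin{theorem}\label{thm:main}
Let the maps $\sigma_1,\dots,\sigma_L$ be Lipschitz, and let $p\ge1$ and $1\le\ell\le L$. Then
\begin{equation}\label{eq:main}
 \W_p\big(f^{(\ell)},G^{(\ell)}_{n_\ell}\big)\le\cost\min\big\{n_\ell\,\eps_{\ell-1},\ \sqrt{n_\ell\,\eps_{\ell-1}}\big\}.
\end{equation}
For every admissible $\Psi$, we also have
\begin{equation}\label{eq:kernel}
 \|T_\ell(\Psi)\|_p\le\cost\sqrt{\eps_\ell},\qquad
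 |\EE T_\ell(\Psi)|\le\cost\,\eps_\ell,\qquad
 \W_p\big(T_\ell(\Psi),Z_\ell(\Psi)\big)\le\cost\,\eps_\ell.
\end{equation}
The constants depend only on $p$, $x$, $\sigma_1,\dots,\sigma_L$ and, in \eqref{eq:kernel}, on $\Psi$.
\end{theorem}

\begin{remark}
Take $\Psi=h\otimes h$ with $h$ Lipschitz. The map $\Phi_\ell$ is a partial trace of $\sigma_\ell\otimes\sigma_\ell$, and $Z_{\ell-1}(\cdot)$ commutes in law with linear maps. So \eqref{eq:Z} is the recursion of \cite[Remark 4.3]{Tre23}, and $Z_\ell(h\otimes h)$ has the covariance called $\Sigma_h^{(\ell)}$ there. The last bound in \eqref{eq:kernel} is therefore the second assertion of \cite[Theorem 4.2]{Tre23}. The first assertion follows from \eqref{eq:main}, since $n_\ell\le n_\ell^2\gamma_p^{k_\ell n_\ell}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:kernel} by induction on $\ell$, for all $p\ge2$ and all $\Psi$ at once. It is trivial for $\ell=0$. Assume it for $\ell-1$. Taking $\Psi=\Phi_\ell$ gives
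\begin{equation}\label{eq:A}
\begin{gathered}
 \|A_\ell-K_\ell\|_{2p}\le\cost\sqrt{\eps_{\ell-1}},\qquad |\EE A_\ell-K_\ell|\le\cost\,\eps_{\ell-1},\\
 \W_p\big(A_\ell-K_\ell,Z_{\ell-1}(\Phi_\ell)\big)\le\cost\,\eps_{\ell-1}.
\end{gathered}
\end{equation}
By \eqref{eq:coupling} and Lemma \ref{lem:linear},
\begin{equation}\label{eq:decomp}
 T_\ell(\Psi)=S+D\cM_\Psi(K_\ell)(A_\ell-K_\ell)+R,\qquad\|R\|_p\le\cost\,\eps_\ell,
\end{equation}
where $S:=\frac1{n_\ell}\sum_i\Psi(\sqrt{K_\ell}\,\xi_i)-\EE\Psi(G^{(\ell)})$ is independent of $A_\ell$. By \eqref{eq:mz} and Lemma \ref{lem:clt},
\begin{equation}\label{eq:S}
 \|S\|_p\le\cost\,n_\ell^{-1/2},\qquad\EE S=0,\qquad
 \W_p\big(S,n_\ell^{-1/2}\cN_{\Cov\Psi(G^{(\ell)})}\big)\le\cost\,n_\ell^{-1}.
\end{equation}
Each bound in \eqref{eq:kernel} now follows by inserting the corresponding bounds from \eqref{eq:A} and \eqref{eq:S} into \eqref{eq:decomp}. For the first we use $\eps_\ell\le\sqrt{L\eps_\ell}$, and for the third we use \eqref{eq:sum}. This completes the induction, so \eqref{eq:A} holds for every layer.

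Proposition \ref{prop:mixture} and \eqref{eq:A} give $\W_p(f^{(\ell)},G^{(\ell)}_{n_\ell})\le\cost\,n_\ell\,\eps_{\ell-1}$. The coupling \eqref{eq:coupling}, together with \eqref{eq:sqrt} and \eqref{eq:A}, gives
\[
 \W_p\big(f^{(\ell)},G^{(\ell)}_{n_\ell}\big)\le\cost\sqrt{n_\ell}\,\big\|\sqrt{A_\ell}-\sqrt{K_\ell}\big\|_p\le\cost\sqrt{n_\ell\,\eps_{\ell-1}}.
\]
These are the two bounds in \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
For $p\ge2$, \eqref{eq:main} cannot be improved in general. Take $L=2$, all $k_\ell=a_\ell=1$, $x=1$ and $\sigma_\ell(z)=z$. Then $f^{(2)}=\sqrt{A_2}\,\xi$ and $G^{(2)}_{n_2}=\xi$, with $\xi$ in $\R^{n_2}$ and $n_1A_2\sim\chi^2_{n_1}$. Since $\EE A_2=1$,
\[
 \Var|f^{(2)}|=\Var|\xi|+(\EE|\xi|)^2\Var\sqrt{A_2}.
\]
The variance of a $\chi_n$ variable stays between two positive constants, so the last term is of order $r:=n_2/n_1$. The distance $\W_2$ is at least the difference of the standard deviations of $|f^{(2)}|$ and $|\xi|$. It is therefore at least a constant multiple of $\min\{r,\sqrt r\}$.
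\end{remark}

\section{Application to Bayesian posteriors}\label{sec:bayes}

The argument of \cite[Section 5]{Tre23} now gives the faster rate for posteriors without non-degeneracy. Write $f:=f^{(L)}$ and $G:=G^{(L)}_{n_L}$. Given a likelihood $g\ge0$, let $f_g$ and $G_g$ have the laws of $f$ and $G$ reweighted by $g$ and normalized.

\begin{corollary}
Let $g$ be bounded and Lipschitz, with $\EE g(G)>0$, and fix $n_L$. If $\eps_{L-1}$ is small enough, then $\EE g(f)>0$ and $\W_1(f_g,G_g)\le\cost\,\eps_{L-1}$. Here $\cost$ may also depend on $g$ and $n_L$.
\end{corollary}

\begin{proof}
By \eqref{eq:main}, we can couple $f$ and $G$ with $\|f-G\|_2\le\cost\,\eps_{L-1}$. Then $|\EE g(f)-\EE g(G)|\le\cost\,\eps_{L-1}$, so $\EE g(f)\ge\frac12\EE g(G)$ when $\eps_{L-1}$ is small. If $u$ is $1$-Lipschitz with $u(0)=0$, then $|\EE[u(G)g(G)]|\le\cost$ and
\[
 \EE|u(f)g(f)-u(G)g(G)|\le\cost\,\EE\big[(1+|G|)\,|f-G|\big]\le\cost\,\eps_{L-1}.
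\]
Dividing by the normalizing constants gives $|\EE u(f_g)-\EE u(G_g)|\le\cost\,\eps_{L-1}$, uniformly in $u$. Kantorovich duality concludes the proof.
\end{proof}

\end{document}
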